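# Bracelets are theta functions on orbifolds with punctures and arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felikson and Tumarkin constructed bangle, bracelet and band bases for cluster algebras from unpunctured orbifolds whose orbifold points have weight 1/2. We construct these bases for orbifolds with punctures and with both weights, excluding only the once-punctured closed ones. We prove that the bracelet basis is the theta basis, and hence is positive and atomic. When the boundary is nonempty, the cluster algebra equals the upper cluster algebra.

## 1. Results

An *orbifold* $\mathcal O=(S,M,Q)$ consists of a compact connected oriented surface $S$, a finite nonempty set $M$ of marked points meeting every boundary component, and a finite set $Q$ of interior points disjoint from $M$. Each point of $Q$ has weight $2$ or $1/2$. Interior points of $M$ are *punctures*.

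Let $\Sigma$ be the marked surface $(S,M\cup Q)$. As usual, $\Sigma$ must not be a sphere with at most three marked points, a monogon with at most one interior marked point, or an unpunctured digon or triangle.

Let $\mathcal A\subseteq\mathcal U$ be the cluster algebra and upper cluster algebra of $\mathcal O$ [FeST], with principal coefficients at any tagged triangulation $T_0$. The ground ring is $R=\mathbb Z[y_1^{\pm1},\dots,y_n^{\pm1}]$. An element of $\mathcal U$ is *positive* if its expansion in every cluster has coefficients in $\mathbb N[y^{\pm1}]$. Section 3 defines multicurves $C$, their vectors $g(C)$, and their bangles, bracelets and bands.

**Theorem.** Suppose that $\mathcal O$ is not a closed orbifold with exactly one puncture.

**(a)** The map $C\mapsto g(C)$ is a bijection from multicurves to $\mathbb Z^n$, and the bracelet $\operatorname{Brac}(C)$ equals the theta function $\vartheta_{g(C)}$.

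**(b)** The bangles, the bracelets and the bands each form an $R$-basis of $\mathcal U$.

**(c)** The bracelet basis has structure constants in $\mathbb N[y]$. It is atomic: the positive elements are exactly the $\mathbb N[y^{\pm1}]$-combinations of bracelets.

**(d)** If $\partial S\ne\emptyset$, then $\mathcal A=\mathcal U$, so the three families are $R$-bases of $\mathcal A$. If $\partial S=\emptyset$, then $\mathcal A[\delta^{-1}]=\mathcal U[\delta^{-1}]$ for an explicit nonzero $\delta\in R$. The three families are then bases of the cluster algebra over $\mathbb Q(y)$.

### Previous results

- Building on [MSW, Th], Felikson and Tumarkin [FeT] obtained the three bases for unpunctured orbifolds with all weights $1/2$ and at least two marked points. They proved positivity of the bracelet basis there, and atomicity in finite type and in type $C_n^{(1)}$. Çanakçı and Tumarkin [CT] extended the bases to one marked point, following [CLS].
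- For surfaces ($Q=\emptyset$), Mandel and Qin [MQ] proved that bracelets are theta functions, with an exception for the once-punctured torus. The orbifold case is asked in [FeT] and left open in [MQ]. Theta functions of acyclic affine type are described in [RS2].
- For surfaces, $\mathcal A=\mathcal U$ is known when there are at least two boundary marked points [Mu] or no punctures [CLS]. For unpunctured orbifolds, Huang and Wang [HW] identify generalized quantum cluster algebras with skein algebras, and announce equality with the upper algebra in joint work with Mou.
- For generalized cluster algebras of punctured orbifolds, [BKKKY] gives expansion formulas and lists bases as an open problem.

### What is new

The theorem removes both the restriction on punctures and the restriction on weights from the basis theorem of [FeT, CT], and it includes closed orbifolds. Part (a), and atomicity in general, are new even for the orbifolds of [FeT]. The proof does not use the theorem of [MQ]. We do not treat once-punctured closed orbifolds or quantum algebras.

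As in [MQ], density of the $g$-vector fan writes a bracelet as a positive sum of theta functions. To show that there is only one summand, we combine the opposite chamber, as used in [Q], with the pinching of geodesics. Section 5 adapts the Wilson line method of [IOS]. Treating orbifold points as specialized punctures goes back to [CS, FeST].

## 2. Background

We write $\doteq$ for equality up to a root of unity times a Laurent monomial of the coefficient ring in use. Arcs and triangulations are tagged unless called ideal.

### 2.1 Orbifolds

An *ordinary arc* of $\mathcal O$ is an arc of $\Sigma$ with both ends in $M$. A *pending arc* $\gamma$ joins $M$ to some $q\in Q$ and has the weight of $q$. It lifts to a conjugate pair $\gamma',\gamma''$ on $\Sigma$, plain and notched at $q$. Arcs are compatible when their lifts are. A triangulation $T$ lifts to a triangulation $\tilde T$ of $\Sigma$, and the flip of an arc lifts to the flips of its lifts.

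Put $\ell_k=2$ if $k$ is pending of weight $2$, and $r_k=2$ if $k$ is pending of weight $1/2$. In all other cases these numbers are $1$. The exchange matrix $B_T$ has entries
$$b_{ij}=\ell_i\beta_{ij}r_j,$$
where $\beta_{ij}$ is the signed adjacency number in $\tilde T$ of any lifts of $i$ and $j$ [FST, FeST].

Let $x_T$ and $Y_T$ be the cluster and the $\hat y$-variables of $T$. We omit the subscript for $T_0$, so $Y_j=y_j\prod_i x_i^{b_{ij}}$. Mutation at $k$ gives
$$x_kx_k^{\rm new}\doteq(1+Y_k)\prod_i x_i^{[-b_{ik}]_+},\qquad Y_k^{\rm new}=Y_k^{-1},\qquad Y_j^{\rm new}=Y_jY_k^{[b_{kj}]_+}(1+Y_k)^{-b_{kj}}. \tag{1}$$
Under a change of initial seed, $g$-vectors transform by
$$g_k^{\rm new}=-g_k,\qquad g_j^{\rm new}=g_j+[b_{jk}]_+g_k-b_{jk}\min(g_k,0). \tag{2}$$
Here $j\ne k$. Let $\eta_T$ be the composite of the maps (2) along flips from $T_0$ to $T$. It maps the $g$-vector cone of $T$ linearly onto the positive orthant [NZ, GHKK].

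Under the hypothesis of the theorem, two facts are known.

**(O1)** Arcs, triangulations and flips of $\mathcal O$ correspond to cluster variables, seeds and mutations ([FeST]; [Y2, Theorem 3.4]).

**(O2)** The union of the $g$-vector cones of $B$ is dense in $\mathbb R^n$ ([Y1]; [Y2, Theorem 1.1]). This also holds for $B^\top$, which is obtained by reversing the orientation and interchanging the weights.

### 2.2 Theta functions

The notation $1+\cdots$ means a polynomial in the $Y$-variables of the current seed, with nonnegative integer coefficients and constant term $1$.

By (O2), the cluster complex is not contained in a half-space. The following results of [GHKK, Proposition 0.14 and §§3, 4, 6] therefore apply.

**(Θ1)** For $g\in\mathbb Z^n$ and generic $\xi\in\mathbb R^n$, broken lines ending at $\xi$ define $\vartheta_{g,\xi}=x^g(1+\cdots)$. Taking $\xi$ in the positive orthant gives $\vartheta_g$. The $\vartheta_g$ include the cluster monomials and form an $R$-basis of $\mathcal U$, with structure constants in $\mathbb N[y]$. (The basis statement descends from $\mathbb Q$ to $\mathbb Z$ because the leading coefficients are $1$.)

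**(Θ2)** Let $\mathfrak p_T$ expand an element in the cluster $x_T$ and then replace each $x_\gamma$, $\gamma\in T$, by $x^{g(\gamma)}$. If $\xi$ lies in the cone of $T$, then $\mathfrak p_T(\vartheta_g)=\vartheta_{g,\xi}$.

**(Θ3)** If $x^{\eta_T(g)}F(Y)$ is the theta function of index $\eta_T(g)$ for the initial matrix $B_T$, then $\vartheta_g\doteq x_T^{\eta_T(g)}F(Y_T)$. See also [RS1].

### 2.3 The surface $\Sigma$

Tildes refer to the cluster algebra of $\Sigma$ with principal coefficients at $\tilde T_0$. A *loop* is an isotopy class of simple closed curves in $S\setminus(M\cup Q)$ that do not bound a disc containing at most one point of $M\cup Q$.

After changing all tags at some interior points, a triangulation of $\Sigma$ corresponds to an ideal triangulation. A conjugate pair $a',a''$ corresponds to a self-folded triangle, consisting of a radius and a noose. Give each edge the variable $Z_a=\tilde Y_a$, except that
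$$Z_{\rm noose}=\tilde Y_{a''},\qquad Z_{\rm radius}=\tilde Y_{a'}/\tilde Y_{a''}.$$

Put $D(Z)=\left(\begin{smallmatrix}Z&0\\0&1\end{smallmatrix}\right)$ and $N=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. If a loop $L$ in minimal position crosses the edges $e_1,\dots,e_m$ in cyclic order, form the product
$$D(Z_{e_1})N_1\cdots D(Z_{e_m})N_m. \tag{3}$$
Here $N_s=N$ if $e_{s+1}$ follows $e_s$ clockwise in the triangle between them, and $N_s=N^\top$ otherwise. Clockwise is the order that counts $+1$ in signed adjacency. Let $\tilde F_L$ be the trace of (3), let $\tilde Y^{\tilde d}$ be its determinant, and put $\tilde P_L=\tilde Y^{-\tilde d/2}\tilde F_L$.

A simple curve passing through a self-folded triangle crosses the noose, the radius and the noose, turning twice in the same direction. This passage contributes
$$V=\begin{pmatrix}\tilde Y_{a'}\tilde Y_{a''}&\tilde Y_{a'}+\tilde Y_{a''}\\0&1\end{pmatrix}\quad\text{or}\quad V^\top, \tag{4}$$
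according to its direction around the enclosed point. Thus (3) alternates between turns $N,N^\top$ and *blocks* $D(\tilde Y_a),V,V^\top$.

**(S1)** The function $\tilde X_L=\tilde P_L(\tilde Y_{\tilde T})$ is independent of $\tilde T$. If the $Z_e$ are the exponentiated shear coordinates of a hyperbolic structure, then $\tilde P_L=2\cosh(\operatorname{length}(L)/2)$.

For ideal triangulations this is the trace formula of [FG]; see also [MW]. The tagged case follows because every flip is an ideal flip after a change of tags, and (4) is symmetric in $a',a''$.

A *multicurve on $\Sigma$* is a finite multiset of pairwise compatible arcs and loops. Let $\tilde g$ be the $g$-vector on arcs, put $\tilde g(L)=-\frac12\tilde B\tilde d$ on loops, and extend additively. Up to sign, these are the shear coordinates of the associated lamination. They have the following properties [FT, R, Y1].

**(S2)** The map $\tilde g$ is a bijection from multicurves on $\Sigma$ to $\mathbb Z^{\tilde T}$, and it transforms by (2) under flips. If $a',a''\in\tilde T$ are conjugate at $q$, then $\tilde g_{a'}-\tilde g_{a''}$ equals
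$$\sigma_q=\#\{\text{plain ends at }q\}-\#\{\text{notched ends at }q\}.$$

**(S3)** Let $\rho$ be the tagged rotation [BQ]. It moves each boundary endpoint by one step and changes all tags at interior points. For the appropriate direction of rotation, $\tilde g(\rho a)=-\mathbf e_a$ for all $a\in\tilde T$.

## 3. The basis elements

### 3.1 Specialization

Let $\zeta$ be a primitive eighth root of unity. Put $\tilde R=\mathbb Z[\zeta][\tilde y^{\pm1/2}]$ and $R'=\mathbb Z[\zeta][y^{\pm1/4}]$. Define $\varphi:\tilde R[\tilde x^{\pm1}]\to R'[x^{\pm1}]$ as follows.

If $k\in T_0$ is ordinary or of weight $2$, send $\tilde x_a\mapsto x_k$ and $\tilde y_a^{1/2}\mapsto y_k^{1/2}$ for each lift $a$ of $k$. If $k$ has weight $1/2$, send
$$\tilde x_{k'}\mapsto x_k,\quad \tilde x_{k''}\mapsto1,\quad \tilde y_{k'}^{1/2}\mapsto\zeta y_k^{1/4},\quad \tilde y_{k''}^{1/2}\mapsto\zeta^{-1}y_k^{1/4}.$$
Define the linear map $\operatorname{pr}$ by $\varphi(\tilde x^{h})=x^{\operatorname{pr}h}$.

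**Lemma 1.** For every triangulation $T$, the images of $\tilde Y_{\tilde T}$ under $\varphi$ are related to $Y_T$ by
$$\begin{cases}\tilde Y_k=Y_k&k\text{ ordinary},\\ \tilde Y_{k'}=\tilde Y_{k''}=Y_k&k\text{ of weight }2,\\ \tilde Y_{k'}+\tilde Y_{k''}=0,\quad \tilde Y_{k'}\tilde Y_{k''}=Y_k&k\text{ of weight }1/2.\end{cases} \tag{5}$$
In the same three cases, for every arc $\gamma$,
$$x_\gamma\doteq\varphi(\tilde x_\gamma),\qquad x_\gamma\doteq\varphi(\tilde x_{\gamma'})\doteq\varphi(\tilde x_{\gamma''}),\qquad x_\gamma\doteq\varphi(\tilde x_{\gamma'}\tilde x_{\gamma''}). \tag{6}$$

*Proof.* Both statements hold for $T_0$, and we induct on flips. By (6), the cluster variables of $\tilde T$ have nonzero images, so $\varphi$ is defined on $\tilde Y_{\tilde T}$.

Flip $k$. Taking products over its lifts $a$, (5) gives
$$\prod_a\varphi(\tilde Y_a)=Y_k^{\ell_k},\qquad \prod_a(1+\varphi(\tilde Y_a))=(1+Y_k)^{\ell_k}.$$
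By (1), the image of the $\tilde Y$-variable of each lift of $j\neq k$ is multiplied by $\big(Y_k^{[\beta_{kj}]_+}(1+Y_k)^{-\beta_{kj}}\big)^{\ell_k}$. The variable $Y_j$ is multiplied by the $r_j$-th power of this factor. The variables at $k$ are inverted. Hence (5) persists.

The right side of the exchange relation at $a$ specializes, up to $\doteq$, to $(1+\varphi(\tilde Y_a))\prod_i x_i^{\ell_i[-\beta_{ik}]_+}$. If $r_k=1$, this is the right side of the exchange relation at $k$. If $r_k=2$, the product over the two lifts is. Hence (6) persists. ∎

Comparing terms of lowest degree in $y$ shows that $g(\gamma)$ is $\operatorname{pr}$ of the $g$-vector of the corresponding monomial in (6).

### 3.2 Cycles

A *bridge* $\alpha$ is a plain arc of $\Sigma$ joining two distinct points of weight $2$. Let $L_\alpha$ be the loop bounding a regular neighbourhood of $\alpha$. A *cycle* is either a bridge or a loop not of the form $L_\alpha$.

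Fix $T$. For any loop $L$, apply (5) to the product (3). Call the resulting trace $F_{L,T}$ and the determinant $Y^{d_T(L)}$. At an orbifold point, the block $V$ becomes
$$\begin{pmatrix}Y_k^2&2Y_k\\0&1\end{pmatrix}\ \text{ for weight }2,\qquad \begin{pmatrix}Y_k&0\\0&1\end{pmatrix}\ \text{ for weight }1/2. \tag{7}$$

For a bridge $\alpha$, let $1,2$ label the pending arcs of $T$ at its endpoints. The bridge first crosses the noose of $1$ and last crosses the noose of $2$. Let $W$ be the specialized product of the turns and blocks strictly between these two crossings. With $w_i=(Y_i,1)^\top$, put
$$F_{\alpha,T}=w_1^\top Ww_2,\qquad Y^{d_T(\alpha)}=Y_1Y_2\det W.$$

For a loop or bridge $c$, put
$$P_{c,T}=Y^{-d_T(c)/2}F_{c,T},\qquad g_T(c)=-\tfrac12B_Td_T(c).$$
Square roots are the positive ones when all $x_i,y_i>0$.

**Lemma 2.**

1. The polynomial $F_{c,T}$ has nonnegative integer coefficients, has constant term $1$, and contains $Y^{d_T(c)}\ne1$. It does not involve $Y_\gamma$ if $\gamma\in T$ is disjoint from $c$.
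2. The function $X_c=P_{c,T}(Y_T)$ is independent of $T$, and $X_\alpha^2=X_{L_\alpha}+2$.
3. We have $X_L\doteq\varphi(\tilde X_L)$ and $X_\alpha\doteq\varphi(\tilde x_\alpha)$. Moreover, $g_T(c)=\operatorname{pr}\tilde g_{\tilde T}(c)\in\mathbb Z^n$.

*Proof.* (1) All specialized blocks have entries in $\mathbb N[Y]$, and become $D(0)$ at $Y=0$. The product of the lower right entries gives the constant term. The product of the upper left entries gives $Y^{d_T(c)}$. The variable $Y_\gamma$ appears only when $c$ crosses $\gamma$ or shares its orbifold endpoint.

(2) By Lemma 1 and (S1), $P_{L,T}(Y_T)^2=\varphi(\tilde X_L)^2$. This proves independence for loops.

The loop $L_\alpha$ follows $\alpha$ forwards and backwards, and goes around both endpoints in the same sense. Reversing a path transposes its matrix. So the product for $L_\alpha$ is $V_1WV_2W^\top$, where
$$V_i=w_iw_i^\top+\varepsilon Y_iJ,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
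with the same sign $\varepsilon$ for $i=1,2$. We have $WJW^\top=(\det W)J$, and a symmetric matrix times $J$ has trace zero. Hence
$$F_{L_\alpha,T}=(w_1^\top Ww_2)^2-2Y_1Y_2\det W.$$
Also $d_T(L_\alpha)=2d_T(\alpha)$. Thus $P_{\alpha,T}^2=P_{L_\alpha,T}+2$, which proves (2).

(3) The assertion about $X_L$ was just shown. For $X_\alpha$, choose $T$ so that the nooses of $1$ and $2$ are sides of one triangle and are the only edges that $\alpha$ crosses. Number them so that $\beta_{12}=1$. Flipping $1''$ and then $2''$ produces $\alpha$, and (1) gives, in this seed,
$$\tilde x_\alpha\doteq\frac{\tilde x_{2'}}{\tilde x_{1''}}\big(1+\tilde Y_{1''}+\tilde Y_{1''}\tilde Y_{2''}\big).$$
Here $W=N$, so $F_{\alpha,T}=1+Y_1+Y_1Y_2$. Also $Y_1Y_2\doteq x_1^2/x_2^2$. Lemma 1 now gives $\varphi(\tilde x_\alpha)\doteq X_\alpha$.

Comparing lowest terms gives the formula for $g_{T_0}(c)$. Since $T_0$ is arbitrary, the formula holds for every $T$. ∎

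Define $x_c=y^{d(c)/2}X_c=x^{g(c)}F_c(Y)$. By Lemma 2, $x_c$ is $x_T^{g_T(c)}F_{c,T}(Y_T)$ times a monomial in $y^{\pm1/2}$. That monomial is a rational function of $x,y$, so its exponents are integers. Hence $x_c$ is a positive element of $\mathcal U$.

### 3.3 Bangles, bracelets and bands

A *multicurve on $\mathcal O$* is a finite multiset of arcs and cycles in which the arcs are pairwise compatible and each cycle is disjoint, endpoints included, from every other distinct member. Write $C=\sum k_\gamma\gamma+\sum k_cc$ with positive multiplicities, and define $g(C)$ additively.

Let $\mathsf T_k,\mathsf U_k$ be the Chebyshev polynomials, defined by
$$\mathsf T_k(t+t^{-1})=t^k+t^{-k},\qquad \mathsf U_k(t+t^{-1})=t^k+t^{k-2}+\dots+t^{-k}.$$
Set
$$\operatorname{Brac}(C)=\prod_\gamma x_\gamma^{k_\gamma}\prod_c y^{k_cd(c)/2}\,\mathsf T_{k_c}(X_c).$$
The *bangle* uses $X_c^{k_c}$ in place of $\mathsf T_{k_c}(X_c)$, and the *band* uses $\mathsf U_{k_c}(X_c)$. In each case the factor belonging to $c$ is a monic polynomial of degree $k_c$ in $x_c$ over $\mathbb Z[y]$.

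In the setting of [FeT] these are the elements defined there. Indeed, the second matrix in (7) is the matrix for crossing the lifted pending arc in a branched cover. Their semi-closed loops are our loops around two points of weight $1/2$.

*Example.* Take a monogon with two orbifold points of different weights. Then $B=\left(\begin{smallmatrix}0&4\\-1&0\end{smallmatrix}\right)$, and the unique loop has $F_L=(1+Y_1)^2+Y_1^2Y_2$. If both weights are $2$, then $B$ is the Kronecker matrix, and the unique cycle is a bridge with $F_\alpha=1+Y_1+Y_1Y_2$.

**Lemma 3.** The map $g$ is a bijection from multicurves to $\mathbb Z^n$. If $C$ consists of cycles, then $g_T(C)=\eta_T(g(C))$.

*Proof.* Lift $C$ to a multicurve $\tilde C$ on $\Sigma$. Keep ordinary arcs and loops, and replace

- $k\gamma$ by $k\gamma'+k\gamma''$ if $\gamma$ has weight $1/2$;
- $k\gamma$ by $\lceil k/2\rceil\gamma'+\lfloor k/2\rfloor\gamma''$ if $\gamma$ has weight $2$;
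- $k\alpha$ by $\lfloor k/2\rfloor L_\alpha+(k\bmod2)\alpha$ if $\alpha$ is a bridge.

Lemmas 1 and 2 give $g(C)=\operatorname{pr}\tilde g(\tilde C)$. The lift satisfies
$$\sigma_q=0\ \text{ for weight }1/2,\qquad \sigma_q\in\{0,1\}\ \text{ for weight }2. \tag{8}$$
By (S2), $\operatorname{pr}\circ\,\tilde g$ maps the multicurves satisfying (8) bijectively onto $\mathbb Z^n$. So it suffices to show that each of them is $\tilde C$ for a unique $C$.

Suppose both tags occur at $q\in Q$. Compatibility forces the arcs at $q$ to be copies of the two members of one conjugate pair. If their other endpoint is interior, it carries at least two ends, all with the same tag. By (8), that endpoint is not in $Q$. These arcs therefore come from a unique multiple of a pending arc.

Suppose exactly one tag occurs at $q$. Then $q$ has weight $2$ and carries a single plain end. Its arc either ends in $M$ or is a bridge.

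Finally, the only arc inside a loop $L_\alpha$ is $\alpha$. These observations recover $C$ uniquely.

For the second statement, homogeneity lets us replace $C$ by $2C$. Then $\tilde C$ consists of loops. In every $T$, the coordinates at the lifts of $k$ have a common value $\tilde g_k$, and $g_k=\ell_k\tilde g_k$. Mutating at the $\ell_kr_k$ lifts of $k$ adds
$$\ell_kr_k\big([\beta_{jk}]_+\tilde g_k-\beta_{jk}\min(\tilde g_k,0)\big)$$
to $\tilde g_j$. Multiplying by $\ell_j$ gives (2). ∎

## 4. Bracelets are theta functions

The first two lemmas use known arguments; compare [GHKK, §6], [Ma] and [MQ].

**Lemma 4.** An element of $\mathcal U$ is positive if and only if it is an $\mathbb N[y^{\pm1}]$-combination of theta functions.

*Proof.* Theta functions are positive by (Θ1) and (Θ2). Conversely, let $f=\sum c_{h,e}\,y^e\vartheta_h$ be positive, and fix one index $(h,e)$ of this finite sum.

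Only finitely many walls can affect the coefficient of $x^hy^e$ in $\sum c_{h',e'}\,y^{e'}\vartheta_{h',\xi}$. By (O2), we can choose a generic $\xi$ in the cone of some $T$, so close to $h$ that the ray $\xi+\mathbb R_{\ge0}h$ misses those of the walls that do not contain $h$. It also misses the others, being parallel to them.

A broken line with final $x$-exponent $h$, traced backwards from $\xi$, follows this ray. So a line contributing to the coefficient never bends. Hence $c_{h,e}$ is the coefficient of $x^hy^e$ in $\mathfrak p_T(f)$, which is nonnegative. ∎

**Lemma 5.** Let $K$ be a set of indices such that $\vartheta_h$ involves no $y_k$ with $k\in K$. If $u\in\mathbb N^K$, then $x^u\vartheta_h=\vartheta_{h+u}$.

*Proof.* By (Θ1), the product is a nonnegative combination of theta functions in which $\vartheta_{h+u}$ occurs. So $\vartheta_{h+u}$ involves no $y_k$ with $k\in K$ either. It therefore suffices to prove the equality after setting these $y_k$ to zero.

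By uniqueness of the cluster scattering diagram, this specialization gives the diagram in which $K$ is frozen. Its walls are invariant under translation by $\mathbb R^K$, and their normals vanish on $\mathbb R^K$. Adding $u$ to every exponent thus matches the broken lines for $h$ with those for $h+u$, preserving coefficients. ∎

The next proposition is the main step.

**Proposition 6.** If $C=\sum_{i=1}^m k_ic_i$ consists of cycles, then $\operatorname{Brac}(C)=\vartheta_{g(C)}$.

*Proof.* We may assume $m\ge1$. The vectors $g(c_i)$ are linearly independent, since an integer relation would contradict the injectivity in Lemma 3. Hence the $d(c_i)$ are independent too. Put
$$d_T=\sum_i k_id_T(c_i),\qquad P_T=\prod_i\mathsf T_{k_i}(P_{c_i,T}),\qquad X=P_T(Y_T).$$
Thus $\operatorname{Brac}(C)=y^{d/2}X$.

*Step 1: a positive decomposition.* In any $T$, Lemma 2 gives $P_{c_i,T}=t_i+t_i^{-1}+E_i$, where $t_i=Y^{d_T(c_i)/2}$ and $E_i$ has nonnegative coefficients. The matrix
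$$\begin{pmatrix}t+E&1\\Et^{-1}&t^{-1}\end{pmatrix}$$
has determinant $1$, so the trace of its $k$-th power is $\mathsf T_k(t+t^{-1}+E)$. It follows that
$$P_T=\prod_i(t_i^{k_i}+t_i^{-k_i})+\sum_iE_iG_i, \tag{9}$$
where the $G_i$ are polynomials in the $t_j^{\pm1}$ and $E_j$ with nonnegative integer coefficients. In particular, $\operatorname{Brac}(C)$ is positive.

By Lemma 4, it is a sum of terms $y^e\vartheta_h$. There is no cancellation, so the leading monomial of each term occurs in $\operatorname{Brac}(C)$. Dividing by $y^{d/2}$ gives
$$X=\sum_{a\in A}\theta_a,\qquad \theta_a=y^a\vartheta_{Ba}=Y^a(1+\cdots), \tag{10}$$
where $A$ is a finite multiset of exponents of $P$. The lowest exponent $a_0=-d/2$ occurs in $A$ exactly once. We must show that no other exponent occurs.

*Step 2: if $a\in A$, then $Y^{-a}$ also occurs in $P$.* Let $T'=\rho T_0$. Rotating the boundary fixes every cycle, and changing tags does not affect (4). So $B_{T'}=B$, and $P_{T'}=P$ as polynomials.

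By (S3) and Lemma 1, the $g$-vectors of $T'$ are the $-\mathbf e_j$. Tropical duality [NZ] says that the $c$-matrix is a diagonal conjugate of the inverse transpose of the $g$-matrix. So the $c$-vectors are also the $-\mathbf e_j$, and $\mathfrak p_{T'}(Y_{j,T'})=Y_j^{-1}$.

Extend $\mathfrak p_{T'}$ linearly over $y^{\pm1/2}$ and apply it to (10). By (Θ2),
$$P(Y^{-1})=\sum_{a\in A}y^a\vartheta_{Ba,\xi}$$
for $\xi$ in the negative orthant. The summand indexed by $a$ contains $Y^a$, and all coefficients are nonnegative. This proves the claim.

*Step 3: pinching.* Let $L_i=c_i$ if $c_i$ is a loop, and $L_i=L_{c_i}$ if it is a bridge. These loops are disjoint and pairwise non-isotopic. Using Fenchel–Nielsen coordinates, choose a sequence of hyperbolic structures on $\Sigma$, with cusps at all interior marked points, in which the lengths of all the $L_i$ tend to $0$. By (S1), $\tilde P_{L_i}\to2$.

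At a cusp inside a self-folded triangle we have $Z_{\rm radius}=1$. Thus $\tilde Y_{k'}=\tilde Y_{k''}$ for every pending arc $k\in T_0$. Define points $Y^{(\nu)}\in\mathbb R_{>0}^n$ by $Y_k=\tilde Y_{\tilde k}^{\,r_k}$, where $\tilde k$ is any lift of $k$.

At these points the blocks (7) are entrywise at most the blocks (4). Hence
$$2\le P_{L_i}(Y^{(\nu)})\le\tilde P_{L_i}\longrightarrow2.$$
Using Lemma 2(2) for bridges, we get $P_{c_i}(Y^{(\nu)})\to2$ for every $i$. Therefore $t_i\to1$ and $E_i\to0$.

So the monomials of the product in (9) tend to $1$, and all other monomials of $P$ tend to $0$. For $a\in A$, both $Y^a$ and $Y^{-a}$ occur in $P$, and their product is $1$. Thus $Y^a\to1$, and
$$a=\tfrac12\sum_i\varepsilon_ik_id(c_i)\qquad\text{with }\varepsilon_i=\pm1. \tag{11}$$
The monomial $Y^a$ has coefficient $1$ in $P$. Moreover $Ba=-\sum_i\varepsilon_ik_ig(c_i)$, which equals $g(C)$ only if $a=a_0$.

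*Step 4: the other summands are small in every seed.* Suppose $a\in A$ and $a\ne a_0$. For any $T$ we have $X=Y_T^{-d_T/2}(1+\cdots)$. By positivity and (Θ3),
$$\theta_a=Y_T^{b}(1+\cdots),\qquad b+d_T/2\in\mathbb N^n,\qquad B_Tb=\eta_T(Ba).$$
If $b=-d_T/2$, then Lemma 3 gives $\eta_T(Ba)=g_T(C)=\eta_T(g(C))$. This contradicts Step 3. Regarding $\theta_a$ and $X$ as functions of $Y\in\mathbb R^n_{>0}$, we conclude that
$$\theta_a/X\to0\quad\text{whenever all coordinates of }Y_T\text{ tend to }0. \tag{12}$$

*Step 5: a contradiction.* Keep this $a$, with the signs $\varepsilon_i$ of (11). Choose $w\in\mathbb R^n$ with $\langle w,d(c_i)\rangle=\varepsilon_i$ for all $i$. By Step 3, for large $\nu$ the functional $u=w+\log Y^{(\nu)}$ attains its maximum on the exponents of $P$ only at $a$.

This is an open condition on $u$. By (O2), we may perturb $u$ so that $-u$ lies in the interior of a $g$-vector cone of $B^\top$. Let $T$ be obtained from $T_0$ by the mutation sequence leading to that cone.

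Put $Y_j=\tau^{-u_j}$ and let $\tau\to0^+$. Then
$$\theta_a/X\ \ge\ Y^a/P(Y)\longrightarrow1.$$
On the other hand, (1) shows that the orders of vanishing in $\tau$ of the $Y$-variables transform by (2) with the matrix transposed. Initially they form the vector $-u$, so in $T$ they are all positive. Thus $Y_T\to0$, contradicting (12).

Hence $A=\{a_0\}$, and $\operatorname{Brac}(C)=\vartheta_{g(C)}$. ∎

**Proof of (a), (b) and (c).** Write $C=C_1+C_0$, where $C_1$ consists of arcs and $C_0$ of cycles. Choose a triangulation $T$ containing the arcs of $C_1$.

First suppose $T=T_0$. By Proposition 6, $\operatorname{Brac}(C_0)$ is a theta function. By Lemma 2(1), it involves no $y_\gamma$ with $\gamma\in C_1$. Lemma 5 shows that $\operatorname{Brac}(C)$ is a theta function.

For general $T_0$, Lemma 2(2) and (Θ3) now give $\operatorname{Brac}(C)\doteq\vartheta_h$ for some $h$. Comparing lowest terms gives $\operatorname{Brac}(C)=\vartheta_{g(C)}$. Together with Lemma 3, this proves (a).

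By (Θ1), the bracelets form a basis of $\mathcal U$. The bracelet and the band of $C$ each equal the bangle of $C$ plus a $\mathbb Z[y]$-combination of bangles of proper submultisets of $C$. These unitriangular relations prove (b). Part (c) follows from (Θ1) and Lemma 4. ∎

## 5. The cluster algebra and the upper cluster algebra

By (b), $\mathcal U$ is generated by $\mathcal A$ and the elements $x_c$. Since $R'$ is free over $R$ with a basis containing $1$, we have
$$R'\mathcal A\cap R[x^{\pm1}]=\mathcal A. \tag{13}$$
We may therefore work over $R'$.

### 5.1 Lambda lengths as determinants

Let $\Gamma$ be the fundamental group of $S$ with the interior points of $M\cup Q$ removed. It is a free group. Lift an ideal triangulation of $\Sigma$ to the universal cover, and call its vertices *lifted points*.

Put $\lambda_\gamma=\tilde x_\gamma$ for a plain arc and $\lambda_\gamma=1$ for a boundary segment. For a noose, let $\lambda_\gamma$ be the product of the variables of the enclosed conjugate pair. Let $\mathbb K$ be the fraction field of $\tilde R[\tilde x^{\pm1}]$.

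The next lemma is an algebraic form of the models in [FG, FT, MW].

**Lemma 7.** There are a representation $\Gamma\to SL_2(\mathbb K)$ and vectors $v_m\in\mathbb K^2$, indexed by lifted points, with the following properties.

1. If a lift of a plain arc, noose or boundary segment $\gamma$ joins $m$ to $m'$, then $\det(v_m,v_{m'})\doteq\lambda_\gamma$.
2. For $a\in\Gamma$, we have $av_m\doteq v_{am}$.
3. A loop $L$ has trace $\pm\tilde X_L$.
4. Let $m$ lie over an interior point $p$. The counterclockwise generator of its stabilizer has eigenvalue $\mu$ on $v_m$, where $\mu^2=\kappa_p^{\pm1}$ and the sign is universal. Here $\kappa_p$ is the product of the $Z_e$ over the ends of edges at $p$, in any ideal triangulation.

*Proof.* Each $Z_e$ is a monomial in $\tilde y$ times the alternating product of the $\lambda$'s of the four sides around $e$. The dual graph of the lifted triangulation is a tree. So we can choose the vectors triangle by triangle, such that each edge determinant is $\lambda_e$ times a signed monomial in $\tilde y$ and each cross-ratio is $Z_e$.

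The cross-ratios are $\Gamma$-invariant. They therefore define a representation in $PGL_2(\mathbb K)$, namely the local system with coordinates $Z_e$ of [FG]. Its monodromies are the products (3), which are triangular for paths around an interior point.

Let a matrix $G$ represent $a$, and write $Gv_m=c_mv_{am}$. Along each edge, $c_mc_{m'}/\det G$ is a signed monomial in $\tilde y$. Applying this to the three edges of each triangle shows that $G$ can be rescaled to have determinant $1$ with all $c_m\doteq1$. Since $\Gamma$ is free, the representation lifts to $SL_2(\mathbb K)$. This gives (2), (3) and (4).

Under a flip, the Plücker relation becomes the exchange relation in (1) of Section 2.1, and the new cross-ratios are the new edge variables. Since flips connect all ideal triangulations, property (1) follows by induction. ∎

Let $\Lambda$ be the $\tilde R$-algebra generated by the elements to which $\varphi$ is applied in (6). Then $\varphi(\Lambda)\subseteq R'\mathcal A$. A path between points of $M$ with embedded interior is trivial, a boundary segment, an ordinary arc or a noose. Hence:

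**(∗)** If a lift of such a path joins $m$ to $m'$, then $\det(v_m,v_{m'})\in\Lambda$.

Suppose $I$ is a boundary segment. For a lift of $I$ with endpoint vectors $v_0,v_1$, put
$$\mathcal L=\Lambda v_0+\Lambda v_1=\{v:\det(v,v_0),\ \det(v,v_1)\in\Lambda\}.$$
The two descriptions agree because $\det(v_0,v_1)$ is a unit.

*It suffices to prove that $\Gamma$ preserves $\mathcal L$.* In that case all traces $\tilde X_L$ lie in $\Lambda$. Also, any point of weight $2$ can be joined to $I$ by an embedded path. Sliding its end to the two endpoints of $I$ gives two pending arcs. So the vector of one lift of that point lies in $\mathcal L$, and by invariance the vectors of all its lifts do. Thus $\tilde x_\alpha\in\Lambda$ for every bridge $\alpha$. Lemma 2(3) and (13) then give $x_c\in\mathcal A$ for all cycles $c$.

### 5.2 At least two boundary segments

Let $I'\ne I$ be another segment. Take an embedded path from $I$ to $I'$ and slide its ends to endpoints of $I$ and $I'$. This gives four paths with embedded interior. By (∗), the lattices at the two ends of any lift of the path coincide.

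The group $\Gamma$, based on $I$, is generated by embedded paths $a$ from $I$ to $I$. Join $I'$ to $a$ by an embedded path that meets $a$ only at its end. This writes $a=c_1c_2^{-1}$, where $c_1,c_2$ are embedded paths from $I$ to $I'$. Hence $a\mathcal L=\mathcal L$.

### 5.3 One boundary segment

Orient $I$ from the end of $v_0$ to the end of $v_1$. Call $a\in\Gamma$ *forward* if it is represented by an embedded path from $I$ to $I$ whose start precedes its end.

For such a path we can slide both ends backwards, both ends forwards, or the two ends apart, without creating a crossing. By (∗), the determinants $\det(v_0,av_0)$, $\det(v_1,av_1)$ and $\det(v_0,av_1)$ lie in $\Lambda$. So in the basis $v_0,v_1$,
$$a=\begin{pmatrix}\operatorname{tr}a-s_a&*\\ *&s_a\end{pmatrix}, \tag{14}$$
where $s_a$ and the starred entries lie in $\Lambda$. Thus a forward element preserves $\mathcal L$ as soon as its trace lies in $\Lambda$.

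The group $\Gamma$ is generated by forward paths around single interior points, together with one *linked pair* $(a,b)$ for each handle. A linked pair consists of two disjoint forward paths whose ends occur in the order: start of $a$, start of $b$, end of $a$, end of $b$.

A path around an interior point has an eigenvalue that is a unit of $\tilde R$, by Lemma 7(2). So its trace lies in $\Lambda$.

Let $(a,b)$ be a linked pair. The closed curve defined by $a$ can be drawn disjoint from $a$ and crossing $b$ once, near the start of $b$. The Dehn twist along it and the inverse twist fix $a$ and send $b$ to $a^{\pm1}b$. Hence $a^{\pm1}b$ are forward, and $(a,ab)$ is again a linked pair. Twisting along $b$ shows likewise that $ab^{\pm1}$ are forward.

The identity $a+a^{-1}=(\operatorname{tr}a)\,\mathrm{Id}$, and the same identity for $b$, give
$$(\operatorname{tr}a)s_b=s_{ab}+s_{a^{-1}b}\in\Lambda,\qquad(\operatorname{tr}b)s_a=s_{ab}+s_{ab^{-1}}\in\Lambda.$$
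By (14),
$$\operatorname{tr}(a^{-1}b)\in s_a\operatorname{tr}b+s_b\operatorname{tr}a+\Lambda=\Lambda.$$
Therefore $a^{-1}b$ preserves $\mathcal L$. Applying this to the pair $(a,ab)$ shows that $b$ does too, and hence so does $a$.

This proves $\mathcal A=\mathcal U$ whenever $\partial S\neq\emptyset$.

### 5.4 Closed orbifolds

Choose a plain arc $I$ joining distinct punctures $p,p'$. Let $I^p$ and $I^{p'}$ be its versions notched at $p$ and at $p'$ respectively.

Cutting along $I$ gives a connected surface with two boundary segments. Apply Section 5.2 to it over the ring $\Lambda[\tilde x_I^{-1}]$. It shows that two lifts of $I$ have the same lattice if they are joined by a path crossing no other lift. So all lifts have the same lattice, and the argument of Section 5.1 gives $\mathcal U\subseteq R'\mathcal A[x_I^{-1}]$.

Changing all tags at $p$, including those of $T_0$, gives another labelling of the same cluster algebra. It interchanges $I$ and $I^p$ and leaves each $X_c$ unchanged. Therefore
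$$\mathcal U\subseteq R'\mathcal A[x_I^{-1}]\ \cap\ R'\mathcal A[x_{I^p}^{-1}]. \tag{15}$$

Put $\kappa=\varphi(\kappa_p)$ and $\kappa'=\varphi(\kappa_{p'})$. In a triangulation of $\mathcal O$ containing $I$ and $I^p$, we have
$$\kappa=Y_I/Y_{I^p},\qquad \kappa'=Y_IY_{I^p}\cdot(\text{a monomial in the other }Y\text{'s}).$$
By Lemma 7, both are units of $R'$. They are therefore Laurent monomials in $y$, and neither equals $1$. Changing tags at $p$ inverts $\kappa$ and fixes $\kappa'$. Define
$$\delta=(\kappa-\kappa^{-1})(\kappa'-\kappa'^{-1})\in R\setminus\{0\}.$$

Let $v,v'$ be the vectors at the ends of a lift of $I$. In this basis, the counterclockwise monodromies around $p$ and $p'$ are
$$\begin{pmatrix}\mu&s\\0&\mu^{-1}\end{pmatrix},\qquad\begin{pmatrix}\mu'^{-1}&0\\s'&\mu'\end{pmatrix}.$$
Lemma 7, applied to the two nooses around $I$, gives $s\doteq\tilde x_{I^p}$ and $s'\doteq\tilde x_{I^{p'}}$. The product of these matrices represents the loop $L$ around $I$, so
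$$\pm\tilde X_L=\mu/\mu'+\mu'/\mu+ss'.$$
Hence $X_L\in R'\mathcal A$, and in that ring
$$X_L^2-2\equiv\kappa/\kappa'+\kappa'/\kappa\pmod{x_{I^p}}.$$
Changing tags at $p$ gives
$$X_L^2-2\equiv\kappa\kappa'+(\kappa\kappa')^{-1}\pmod{x_I}.$$
Subtracting shows that $\delta$ lies in the ideal $(x_I,x_{I^p})$ of $R'\mathcal A$.

By (15), for each $f\in\mathcal U$ there is $j$ such that $x_I^jf$ and $x_{I^p}^jf$ lie in $R'\mathcal A$. Then $\delta^{2j}f\in R'\mathcal A$, and (13) gives $\delta^{2j}f\in\mathcal A$. This completes the proof of (d). ∎
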